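# Reduced States Taken Together Bound the Groverian Measure of Every Pure State

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Groverian and geometric measures of an $n$-party pure state are expressed through any number of its $(n-1)$-party reduced states at once, by a formula with an optimal coefficient. The known formula with one reduced state is the simplest case. The theorem has three consequences. First, every $n$-qubit state has squared overlap greater than $(1+n/e)2^{-n}$ with some product state. Earlier bounds were constant multiples of $2^{-n}$, and Aubrun and Szarek asked whether that order can be attained. The answer is no. Second, analogous bounds hold for qudits and for symmetric states, and they are optimal up to a factor of order $\ln n$. Third, a further step raises the constant $1/e$ to $0.519$ for large $n$. The largest logarithmic geometric entanglement of $n$ qubits is therefore $n-\log_2 n+O(\log\log n)$.

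## I. Introduction

Entanglement is a resource for computation and communication, so it is natural to ask how much of it a given system can hold. For two parties the Schmidt decomposition gives the answer. For many parties even the growth of the maximum with the number of particles is only partly understood.

The geometric measure [1] and the Groverian measure [2] are both decreasing functions of

$$P_{\max}(\psi)=\max_{q_1,\dots,q_n}|\langle q_1\cdots q_n|\psi\rangle|^2 ,$$

where the $|q_k\rangle$ are unit vectors. This is the maximal success probability of Grover's search with input $|\psi\rangle$. We write $\mu(n,d)$ for its minimum over pure states of $n$ parties of dimension $d$.

Jung *et al.* [3] expressed $P_{\max}$ through a single $(n-1)$-party reduced state. They deduced $\mu(n,2)\ge 2\cdot2^{-n}$ and showed that the inequality is strict for $n\ge3$. Chen, Xu and Zhu [4] proved $\mu(3,2)=4/9$. Removing one qubit at a time then gives

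$$\mu(n,2)\ge \tfrac{32}{9}\,2^{-n},\qquad n\ge3, \tag{1}$$

which Derksen *et al.* [5] showed to be exact at $n=4$. To our knowledge Eq. (1) is the best bound so far for general $n$. For qudits the standard bound is $\mu(n,d)\ge d^{1-n}$ [6,7]. In the other direction, random states give $\mu(n,2)=O(n^22^{-n})$ [8], and $n^2$ has since been lowered to $n\ln n$ [7,9].

Several questions remain. Can the $n$ reduced states be used together? Does each of them add to the lower bound? Is there a constant $C$ with $\mu(n,2)\le C\,2^{-n}$ for all $n$? The last question is Problem 8.27 of Aubrun and Szarek [10]. It was studied numerically in Ref. [11] and is listed as open in the review [12].

We show that the reduced states can be used together and that their contributions add up. As a result $2^n\mu(n,2)$ grows at least linearly, and no such $C$ exists.

Section II derives the formula with several reduced states. Section III turns it into lower bounds, and Section IV strengthens the bound for many qubits. Section V compares the bounds with random states. Section VI summarizes the results and states what remains open.

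## II. Groverian measure in terms of several reduced densities

Let party $k$ have dimension $d_k\ge2$. Put $\rho=|\psi\rangle\langle\psi|$, $\rho(\hat k)=\mathrm{tr}_k\,\rho$ and $\varrho_k=|q_k\rangle\langle q_k|$. For a product state $q$ define

$$Q=|\langle q_1\cdots q_n|\psi\rangle|^2,\qquad Q_k=\mathrm{tr}\Big(\rho(\hat k)\bigotimes_{j\ne k}\varrho_j\Big).$$

The main theorem of Ref. [3] states that $P_{\max}=\max_qQ_k$ for each $k$. Our extension involves the numbers

$$\kappa_1=1,\qquad \kappa_\ell=(1-1/\ell)^{\ell-1}>1/e\quad(\ell\ge2).$$

We first need a Bernstein-type inequality. When $g(0)=0$ it is Cauchy's estimate, which gives the same constant in Harris's bounds for derivatives of polynomials [13]. The general case uses the Schwarz–Pick lemma in the following form: a holomorphic $\phi$ with $|\phi|\le1$ on the unit disc and an interior fixed point $a$ satisfies $|\phi'(a)|\le1$.

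**Lemma 1.** *(a) Let $\ell\ge2$, and let $g$ be a polynomial of degree at most $\ell$ with $|g(\zeta)|^2\le(1+|\zeta|^2)^\ell$ on $\mathbb C$. Then*

$$|g(0)|^2+\frac{\kappa_\ell}{\ell}|g'(0)|^2\le1 .$$

*The inequality is strict if $\ell\ge3$ and $0<|g(0)|<1$.*

*(b) Let $g$ be entire with $|g(\zeta)|^2\le e^{|\zeta|^2}$, and write $|g(0)|^2=se^{1-s}$ with $s\in[0,1]$. Then $|g'(0)|^2\le(1-s)^2e^{1-s}$.*

**Proof.** By adjusting the phases of $g$ and $\zeta$ we may take $\alpha=g(0)$ and $\beta=g'(0)$ nonnegative. If $\alpha=1$, either growth condition forces $\beta=0$. So assume $\alpha<1$.

(a) For $a\in[0,1]$ put $t=1-a^2$ and $r(t)=(1-t/\ell)^\ell$. The ratio $a^2/r(t)$ runs continuously from $0$ to $1$, so we can choose $a<1$ with $\alpha^2=a^2/r(t)$. Set $\lambda=(\ell-1)^{-1/2}$ and $b=\lambda a$, and define the polynomial

$$h(\zeta)=\frac{(1+b\zeta)^\ell}{(1+b^2)^{\ell/2}}\;g\Big(\frac{\zeta-b}{1+b\zeta}\Big).$$

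Since $|1+b\zeta|^2+|\zeta-b|^2=(1+b^2)(1+|\zeta|^2)$, it obeys the same growth condition as $g$. Hence $\phi(\zeta)=h(\lambda\zeta)/(1+\lambda^2)^{\ell/2}$ is bounded by one on the unit disc. Using $(1+b^2)/(1+\lambda^2)=1-t/\ell$ we find

$$\phi(a)=\sqrt{r(t)}\,\alpha=a,\qquad \phi'(a)=\frac{\lambda\sqrt{r(t)}\,(\beta+\ell b\alpha)}{1+b^2}.$$

The Schwarz–Pick lemma gives $\lambda\sqrt{r(t)}\,\beta\le1+b^2-\ell b^2=t$. Therefore

$$\alpha^2+\frac{\kappa_\ell}{\ell}\beta^2\le\frac{1-t+r(1)\,t^2}{r(t)} . \tag{2}$$

By Taylor's formula, $r(t)=1-t+t^2I(t)$ with $I(t)=\int_0^1(1-v)\,r''(vt)\,dv$. The function $r''$ is nonincreasing on $[0,1]$, so $I(t)\ge I(1)=r(1)$. Thus the right side of Eq. (2) is at most one. For $\ell\ge3$ the function $r''$ is strictly decreasing, which gives strictness when $0<t<1$.

(b) Put $a=\sqrt s$ and $\phi(\zeta)=e^{a\zeta-(a^2+1)/2}g(\zeta-a)$. Then $|\phi(\zeta)|^2\le e^{|\zeta|^2-1}$ and $\phi(a)=a$. The Schwarz–Pick lemma gives $\phi'(a)=s+\beta e^{(s-1)/2}\le1$, which is the claim. ∎

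**Theorem 1.** *For every pure state and every set $K$ of $\ell\ge1$ parties,*

$$P_{\max}=\max_q\Big[Q+\kappa_\ell\sum_{k\in K}(Q_k-Q)\Big]. \tag{3}$$

*The coefficient $\kappa_\ell$ cannot be increased.*

**Proof.** Fix $q$, and let $|\chi_k\rangle$ be the vector obtained by contracting $|\psi\rangle$ with all $\langle q_j|$, $j\ne k$. Write

$$|\chi_k\rangle=\langle q|\psi\rangle\,|q_k\rangle+\gamma_k|q_k^\perp\rangle,$$

where $\gamma_k\ge0$ and $|q_k^\perp\rangle$ is a unit vector orthogonal to $|q_k\rangle$. Since $Q_k=\langle\chi_k|\chi_k\rangle$, we have $Q_k-Q=\gamma_k^2\ge0$. So the maximum in Eq. (3) is at least $P_{\max}$.

It remains to show that $Q+\kappa_\ell\Gamma\le P_{\max}$, where $\Gamma=\sum_{k\in K}\gamma_k^2$. For $\ell=1$, replace $|q_k\rangle$ by the unit vector along $|\chi_k\rangle$, as in Ref. [3]. The case $\Gamma=0$ is trivial. Otherwise replace each $\langle q_k|$ with $k\in K$ by

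$$\langle q_k|+\zeta\gamma_k\sqrt{\ell/\Gamma}\,\langle q_k^\perp| .$$

Contract the resulting product with $|\psi\rangle$ and divide by $\sqrt{P_{\max}}$. This gives a polynomial $g(\zeta)$ of degree at most $\ell$ with

$$|g(0)|^2=Q/P_{\max},\qquad |g'(0)|^2=\ell\,\Gamma/P_{\max}.$$

The definition of $P_{\max}$ and the arithmetic–geometric mean inequality give

$$|g(\zeta)|^2\le\prod_{k\in K}\big(1+\ell|\zeta|^2\gamma_k^2/\Gamma\big)\le(1+|\zeta|^2)^\ell .$$

Lemma 1(a) now yields $Q+\kappa_\ell\Gamma\le P_{\max}$.

For optimality, put the $\ell$-qubit W state on $K$ and $|0\rangle$ on the other parties. This state has $P_{\max}=\kappa_\ell$ [1]. At $q=|0\cdots0\rangle$ it has $Q=0$ and $\Gamma=1$. ∎

For $\ell=1$, Eq. (3) is the formula of Ref. [3]. For $\ell=n$ it contains $n$ nonnegative corrections, and their common coefficient stays above $1/e$.

## III. Lower bound for multi-qudit systems

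The bounds follow by replacing the maximum in Eq. (3) with an average.

**Theorem 2.** *(a) Every pure state of $n$ parties satisfies*

$$P_{\max}\ge\frac{1+\kappa_n\sum_{k=1}^n(d_k-1)}{d_1d_2\cdots d_n}. \tag{4}$$

*Equality holds for maximally entangled states of two parties of equal dimension. For $n\ge3$ it never holds.*

*(b) Every permutation-symmetric pure state of $n$ parties of dimension $d$ satisfies*

$$P_{\max}\ge\big[1+\kappa_n(d-1)\big]\binom{n+d-1}{n}^{-1}. \tag{5}$$

**Proof.** (a) Let $K$ contain all parties, and choose the $|q_k\rangle$ independently and uniformly. With $D=\prod_kd_k$, the average of $Q$ is $1/D$ and the average of $Q_k$ is $d_k/D$. This gives Eq. (4). For $n=2$ and $d_1=d_2=d$ the bound is $1/d$, which maximally entangled states attain.

Equality would force the bracket in Eq. (3) to equal $P_{\max}$ for every $q$. Now $Q$ vanishes when $|q_1\rangle\perp|\chi_1\rangle$, and the set of product states is connected. So $0<Q<P_{\max}$ at some $q$. For $n\ge3$ the bracket at that point is strictly smaller than $P_{\max}$, by Lemma 1(a).

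(b) Take $q_1=\dots=q_n$ uniformly distributed. Then $Q$ is the weight of $|\psi\rangle$ on a line in the symmetric subspace. The sum $\sum_k(Q_k-Q)$ is its weight on the symmetric vectors with exactly one particle orthogonal to $|q_1\rangle$, and these form a subspace of dimension $d-1$.

The symmetric subspace is irreducible under $U(d)$ and has dimension $\binom{n+d-1}{n}$. By Schur's lemma the two averages are $1$ and $d-1$, each divided by this dimension. ∎

For qubits, Eq. (4) reads

$$2^n\mu(n,2)\ge1+n\Big(1-\frac1n\Big)^{n-1}>1+\frac ne . \tag{6}$$

The right side is unbounded, so **Problem 8.27 of Ref. [10] has a negative answer**. Equation (6) is stronger than Eq. (1) for every $n\ge7$. Equation (4) is stronger than $d^{1-n}$ for every $n\ge3$ and $d\ge2$. For three qudits, for example, it gives $P_{\max}>(4d-1)/(3d^3)$.

Complex amplitudes are essential here. If both the state and the product vectors are real, the value $2^{1-n}$ is attained for every $n$ [6].

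## IV. Stronger bound for many qubits

The coefficient in Theorem 1 is optimal, but the slope $1/e$ in Eq. (6) is not. The reason is that a pure state cannot resemble a W state near most product states.

**Theorem 3.** *Let $\varphi=(1+\sqrt5)/2$. Then*

$$\liminf_{n\to\infty}\frac{2^n\mu(n,2)}{n}\ge\varphi^2e^{-\varphi}=0.519\ldots$$

Put $M=2^nP_{\max}$. We may assume $M\le n$, since otherwise there is nothing to prove. All $O(\cdot)$ and $o(\cdot)$ terms below are uniform over such states.

Let $U=U_1\otimes\dots\otimes U_n$ with independent Haar-distributed $U_k\in SU(2)$, and let $\mathbb E$ denote the average over $U$. For a set $S$ of qubits let $|S\rangle$ be the basis vector with ones on $S$. Define

$$c_S=2^{n/2}\langle S|U^\dagger|\psi\rangle,\qquad f(z)=\sum_Sc_S\prod_{k\in S}z_k .$$

Then $\mathbb E|c_S|^2=1$, and

$$|f(z)|^2\le M\prod_k(1+|z_k|^2)\le Me^{\|z\|^2}. \tag{7}$$

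The gradient of $f$ at zero is $c=(c_i)$. Its Hessian is the symmetric matrix $C=(c_{ij})$, with $c_{ii}=0$. Put

$$\Gamma=\|c\|^2,\qquad y=C\bar c,\qquad R=\sum_{i\ne j}c_ic_j\bar c_{ij}.$$

Note that $\mathbb E\Gamma=n$. A complex symmetric matrix satisfies $\|C\|=\max_{\|z\|=1}|z^TCz|$. Hence Cauchy's estimates for Eq. (7) at radii $1$ and $\sqrt2$ give

$$\Gamma\le eM\le en,\qquad \|C\|\le e\sqrt M\le e\sqrt n. \tag{8}$$

The next two lemmas show that $y$ is large on average and almost orthogonal to $c$.

**Lemma 2.** $\mathbb E\|y\|^2\ge(1-o(1))\,n^2$.

**Proof.** Let $\mathbf r_k$ be the Bloch vector of $U_k|0\rangle$. The Pauli expansion of $\rho$ gives $|c_\emptyset|^2=\sum_TF_T$, where $F_T$ is multilinear in the $\mathbf r_k$ with $k\in T$. The functions $F_T$ are mutually orthogonal. Set

$$p_w=\sum_{|T|=w}\mathbb EF_T^2=3^{-w}\sum_{\mathrm{wt}(\sigma)=w}(\mathrm{tr}\,\rho\sigma)^2,$$

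where $\sigma$ runs over Pauli strings of weight $w$. Then $p_0=1$ and $\sum_wp_w=\mathbb E|c_\emptyset|^4\le M\le n$.

*Step 1: an exact formula.* Fix $j$ and all $U_k$ with $k\ne j$. For $i\neq j$, the pair $(c_i,c_{ij})$ lists the components, in the basis $U_j|0\rangle,U_j|1\rangle$, of a vector $|\eta_i\rangle$ that does not depend on $U_j$. Write

$$\sum_{i\ne j}|\eta_i\rangle\langle\eta_i|=a\,\mathbb 1+\mathbf b\cdot\boldsymbol\sigma .$$

In that basis the first diagonal entry of this matrix is $\sum_{i\ne j}|c_i|^2=a+\mathbf b\cdot\mathbf r_j$, and the lower off-diagonal entry is $y_j$. Thus $|y_j|^2=|\mathbf b|^2-(\mathbf b\cdot\mathbf r_j)^2$. Averaging over $\mathbf r_j$ gives $\mathbb E|y_j|^2=2\,\mathbb E(\mathbf b\cdot\mathbf r_j)^2$.

The function $|c_i|^2$ is obtained from $|c_\emptyset|^2$ by $\mathbf r_i\to-\mathbf r_i$. Therefore $\mathbf b\cdot\mathbf r_j=\sum_{T\ni j}(n+1-2|T|)F_T$. Summing over $j$, with $\xi_w=n-2w$, we obtain

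$$\mathbb E\|y\|^2=\sum_w2w\,(\xi_w+1)^2p_w . \tag{9}$$

*Step 2: purity.* Let $\rho_S$ be the reduced state on $S$. The Pauli expansion gives

$$\sum_S\alpha^{n-|S|}\beta^{|S|}\,\mathrm{tr}\rho_S^2=\sum_wp_w(\alpha+\beta/2)^{n-w}(3\beta/2)^w .$$

Complementary reduced states of a pure state have equal purity, so this expression is symmetric in $\alpha$ and $\beta$. This is the quantum MacWilliams identity [14]. Choosing $\alpha+\beta/2=e^{-\theta}$ and $3\beta/2=e^{\theta}$ turns it into

$$\sum_wp_we^{-\theta\xi_w}=\sum_wp_w\tau_w(\theta),\qquad \tau_w=(\cosh\theta)^{n-w}(\cosh\theta-2\sinh\theta)^w. \tag{10}$$

Apply $(1-\partial_\theta)^2$ to both sides and set $\theta=n^{-3/4}$. With $\lambda_w=\ln\tau_w$ we have

$$(1-\partial_\theta)^2\tau_w=\tau_w\big[(1-\lambda_w')^2+\lambda_w''\big],$$

where $\lambda_w'=-2w+o(n)$ and $\lambda_w''=n-4w+o(n)$, uniformly in $w$.

For large $n$ the bracket is positive for every $w$. If $w\le n/5$, then $\lambda_w''>0$. If $w>n/5$, the square is of order $n^2$ and dominates. The term $w=0$ is at least $n(\cosh\theta)^{n-2}\ge n$. Hence

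$$\sum_wp_w(\xi_w+1)^2e^{-\theta\xi_w}\ge n. \tag{11}$$

*Step 3: comparison of Eqs. (9) and (11).* We split the sum in Eq. (11) into four ranges.

- The term $w=0$ equals $(n+1)^2e^{-n^{1/4}}=o(1)$.
- For $0\le\xi_w\le n-2$ we have $e^{-\theta\xi_w}\le1-\xi_w/n=2w/n$. Indeed, for large $n$ this holds at both ends of the interval, and the exponential is convex.
- For $-n^{2/3}\le\xi_w<0$ we have $e^{-\theta\xi_w}\le e^{n^{-1/12}}\le e^{n^{-1/12}}\,2w/n$.
- For $\xi_w<-n^{2/3}$ use Eq. (10) at $\theta'=n^{-1/2}$, where its right side is at most $n(\cosh\theta')^n\le\sqrt e\,n$. These terms total at most $\sqrt e\,n^3e^{-(\theta'-\theta)n^{2/3}}=o(1)$.

Together with Eq. (9) this gives $n-o(1)\le e^{n^{-1/12}}\,\mathbb E\|y\|^2/n$. ∎

**Lemma 3.** $\mathbb E|R|^2=O(n^2)$.

**Proof.** We use the commutator argument familiar from the Bochner–Kodaira identity. For $X\in su(2)$ acting on qubit $k$, let $\partial_X$ be the derivative along $U\mapsto Ue^{tX}$. Extend it complex-linearly in $X$. These operators obey the product rule. They also satisfy $[\partial_X,\partial_Y]=\partial_{[X,Y]}$ and, with respect to Haar measure, $\partial_X^\dagger=\partial_{X^\dagger}$.

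Let $L_k=\partial_X$ for $X=-|0\rangle\langle1|$. Its action is

$$L_kc_S=c_{S\cup\{k\}}\quad(k\notin S),\qquad L_k\bar c_S=-\bar c_{S\setminus\{k\}}\quad(k\in S),$$

and zero in the other cases. The commutator $[L_k^\dagger,L_k]=\partial_{-\sigma_z}$ multiplies $c_S$ by $+1$ if $k\notin S$ and by $-1$ if $k\in S$. It acts on $\bar c_S$ with the opposite signs. So it multiplies each monomial $c_ic_j\bar c_{ij}$ by $+1$, and

$$\mathbb E|L_kR|^2=\mathbb E|R|^2+\mathbb E|L_k^\dagger R|^2\ge\mathbb E|R|^2 .$$

On the other hand, the product rule gives

$$L_kR=2(C\bar Cc)_k-2c_k(\Gamma-|c_k|^2).$$

By Eq. (8), $\sum_k|L_kR|^2\le(2\|C\|^2\sqrt\Gamma+2\Gamma^{3/2})^2=O(n^3)$. Summing the previous inequality over $k$ gives $n\,\mathbb E|R|^2=O(n^3)$. ∎

**Proof of Theorem 3.** Let $y_\perp$ be the part of $y$ orthogonal to $c$, with $y_\perp=0$ if $c=0$. For $c\neq0$ we have $\|y\|^2-\|y_\perp\|^2=|R|^2/\Gamma$, and this is at most $\|C\|\,|R|$ because $|R|\le\|C\|\Gamma$. By Eq. (8) and Lemma 3 its average is $O(n^{3/2})$. Lemma 2 therefore gives

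$$\mathbb E\|y_\perp\|^2\ge(1-o(1))\,n^2. \tag{12}$$

Next we bound $y_\perp$ pointwise. If $y_\perp\ne0$, the vectors $u=\bar c/\sqrt\Gamma$ and $v=\bar y_\perp/\|y_\perp\|$ are orthonormal. Define

$$g(\zeta)=\partial_\omega f(\omega u+\zeta v)\big|_{\omega=0}.$$

Then $g(0)=\sqrt\Gamma$ and $g'(0)=v^TCu=\|y_\perp\|/\sqrt\Gamma$. Cauchy's estimate on $|\omega|=1$ and Eq. (7) give $|g(\zeta)|^2\le eM\,e^{|\zeta|^2}$.

Write $x=\Gamma/(eM)=se^{1-s}$ with $s\in[0,1]$. Lemma 1(b), applied to $g/\sqrt{eM}$, yields

$$\frac{\|y_\perp\|^2}{(eM)^2}\le H(x):=s(1-s)^2e^{2-2s}. \tag{13}$$

This also holds trivially when $y_\perp=0$.

Let $s_*=\varphi^{-2}$, so that $(1-s_*)^2=s_*$, and let $x_*=s_*e^{1-s_*}$. Then $H(x_*)=x_*^2$. Differentiation gives

$$H'(x)=e^{1-s}(1-5s+2s^2).$$

This slope decreases up to $s=(9-\sqrt{33})/4>s_*$ and then increases to $-2$ at $s=1$. Its value at $x_*$ is $-(1-s_*)e^{1-s_*}$, which lies between $-2$ and $0$. So $H'>H'(x_*)$ to the left of $x_*$ and $H'<H'(x_*)$ to the right. Hence $H$ lies below its tangent at $x_*$ on all of $[0,1]$.

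Average Eq. (13), use Eq. (12), and put $m=\mathbb Ex=n/(eM)$. This gives

$$(1-o(1))\,m^2\le x_*^2+H'(x_*)(m-x_*).$$

Since $H'(x_*)<0$, we conclude that $m\le x_*+o(1)$. Thus $M/n\ge1/(ex_*)-o(1)$. Finally $1/(ex_*)=\varphi^2e^{-\varphi}$, because $2-s_*=\varphi$. ∎

## V. Asymptotic expressions for the maximal entanglement

Known results on random states show that the new bounds are nearly optimal.

Dartois and McKenna [9, Theorem 2.1] proved that every $n$-qubit state satisfies $P_{\max}^k\le(k+1)^n\,\mathbb E_qQ^k$ for each integer $k\ge1$, where $q$ is a uniformly random product state. For Haar-random $|\psi\rangle$ the mean of $Q^k$ is $\binom{2^n+k-1}{k}^{-1}\le k!\,2^{-nk}$. Hence

$$2^n\mu(n,2)\le(k!)^{1/k}(k+1)^{n/k}.$$

Taking $k=\lceil n\ln n\rceil$ and combining the result with Theorem 3 gives

$$0.519\,n\le2^n\mu(n,2)\le(1+o(1))\,n\ln n \tag{14}$$

for large $n$. The maximal logarithmic geometric measure $E_{\max}=-\log_2\mu(n,2)$ then obeys

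$$n-\log_2n-\log_2\ln n-o(1)\le E_{\max}\le n-\log_2n+0.95 .$$

The previous upper bound, from Eq. (1), was $n-\log_2(32/9)$. The coefficient of $\log_2n$ is now determined.

The same comparison works uniformly in the local dimension. Let $n\ge3$ and $d\ge2$, and let $\mu_{\rm sym}$ be the minimum of $P_{\max}$ over symmetric states. Theorem 2 gives the lower bounds, and Kozhasov and Tonelli-Cueto [7, Theorems 1.1 and 1.2] give the upper bounds, in

$$\frac{n}{2e}\le d^{\,n-1}\mu(n,d)\le100\,n\ln n,\qquad \frac de\le\binom{n+d-1}{n}\mu_{\rm sym}(n,d)\le100\,d\ln n .$$

In both cases the two sides differ by a factor $O(\ln n)$. The lower bounds of Ref. [7] left a factor of order $n\ln n$ in the first case, and as much as $d\ln n$ in the second.

## VI. Conclusions

Equation (3) lets all the reduced states of a pure state enter one formula for $P_{\max}$, with the best possible coefficient. It leads to the following results:

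- Every $n$-qubit state has $P_{\max}>(1+n/e)2^{-n}$, and $P_{\max}\ge0.519\,n\,2^{-n}$ when $n$ is large.
- No family of states has $P_{\max}=O(2^{-n})$, which settles the question of Aubrun and Szarek.
- For qudits and for symmetric states, the minimum of $P_{\max}$ is determined up to a factor $O(\ln n)$, uniformly in the local dimension.

We have not removed the factor $\ln n$ in Eq. (14). The true order of $2^n\mu(n,2)$ could be $n$, $n\ln n$, or something in between. Our bounds also do not improve Eq. (1) for five or six qubits.

The proof of Theorem 3 uses only the first two derivatives of the overlap at a random product state. Higher derivatives may raise the constant further, but we do not know whether they can give superlinear growth.
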